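\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=158mm,textheight=235mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbf H}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}
\title[Multiplicity one by touching ellipsoids]{Mean Curvature Flow with
Bounded Total Curvature: Multiplicity One by Touching Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider closed embedded hypersurfaces of \(\R^{n+1}\), \(n\ge3\), moving by
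mean curvature with \(\int|A|^n\) bounded up to the first singular time. Han and
Wang proved that the tangent flows at that time have multiplicity one. We give a
short proof, which also covers blow-ups with moving centers. A maximum principle
for touching ellipsoids bounds the reciprocal of the inscribed radius by the
solution of a linear heat equation with source of order \(|A|^3\). Huisken's
monotonicity formula then bounds this solution in \(L^1\) at every scale.
\end{abstract}
\maketitle

\section{Introduction}

Consider a smooth family of embeddings \(F:M^n\times[0,T)\to\R^{n+1}\) of a
closed manifold which solves
\begin{equation}\label{eq:mcf}
  \partial_tF=\HH
\end{equation}
up to its first singular time \(T<\infty\). Write \(\mu_t\), \(\nu\) and \(A\)
for the area measure, a unit normal and the second fundamental form of
\(M_t=F(M,t)\). The flow has \emph{bounded total curvature} if, for some
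constant \(\Lambda\),
\begin{equation}\label{eq:total}
  \int_{M_t}|A|^n\dd\mu_t\le\Lambda\qquad\text{for all }t\in[0,T).
\end{equation}
Given \(x_0\in\R^{n+1}\) and \(\lambda_j\to\infty\), a subsequence of the
rescaled flows
\begin{equation}\label{eq:rescaling}
  \tau\longmapsto\lambda_j\bigl(M_{T+\lambda_j^{-2}\tau}-x_0\bigr)
\end{equation}
converges to a Brakke flow, in the sense that the area measures converge weakly
for every \(\tau<0\) \cite[Theorem~7.1]{Ilmanen94}. Such a limit is called a
tangent flow at \((x_0,T)\). We say that a Radon measure has \emph{multiplicity
one} if it equals \(\Hn\lfloor\Sigma\) for a countably \(n\)-rectifiable set
\(\Sigma\). A tangent flow has multiplicity one if all its slices at negative
times do.

The multiplicity-one conjecture goes back to Ilmanen's work on surfaces
\cite{Ilmanen95}. White settled the mean-convex case \cite{White03}, and Andrews
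found a direct proof of noncollapsing in that case \cite{Andrews}. Li and Wang
treated surfaces whose mean curvature is of type~I \cite{LW}. The conjecture for
surfaces in \(\R^3\) was resolved by Bamler and Kleiner \cite{BK}. Sun, Wang and
Xue recently gave another proof for surfaces at the first singular time, using
the energy of harmonic extensions and the Gauss--Bonnet formula \cite{SWX}.

In higher dimensions, Han and Wang showed that \eqref{eq:total} forces the
supports of tangent flows to be smooth \cite{HW1}. They then proved that the
integer multiplicity carried by these supports is one
\cite[Theorem~1.1]{HW2}. The purpose of this paper is to give a short proof of
the second result, independent of the first.

\begin{theorem}[Han--Wang]\label{thm:main}
If \(n\ge3\) and \eqref{eq:total} holds, then all nonzero tangent flows at time
\(T\) have multiplicity one.
\end{theorem}

Our argument makes no use of self-similarity, so it proves more.

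\begin{theorem}\label{thm:blowups}
Suppose that \(n\ge3\) and \eqref{eq:total} holds. Let \(t_j\in[0,T)\),
\(x_j\in\R^{n+1}\) and \(\lambda_j\to\infty\) be arbitrary. Then every weak
limit of the area measures of \(\lambda_j(M_{t_j}-x_j)\) has multiplicity one.
\end{theorem}

Both theorems come from an estimate that needs no curvature assumption. For
\(Y=(y_0,t_0)\) and \(t<t_0\), let
\[
  \rho_Y(x,t)=(4\pi(t_0-t))^{-n/2}e^{-|x-y_0|^2/(4(t_0-t))}.
\]

\begin{proposition}\label{prop:estimate}
On every smooth mean curvature flow \((M_t)_{0\le t<T}\) of closed embedded
hypersurfaces there is a smooth function \(v>0\) such that, for all
\(t\in[0,T)\),
\begin{equation}\label{eq:balls}
  |\langle y-x,\nu(x,t)\rangle|\le v(x,t)\,|y-x|^2\qquad(x,y\in M_t),
\end{equation}
and, for all \(Y=(y_0,t_0)\) with \(t_0>t\),
\begin{equation}\label{eq:integral}
  \int_{M_t}v\rho_Y\dd\mu_t
  \le C_0+20\int_0^t\!\int_{M_s}|A|^3\rho_Y\dd\mu_s\,ds .
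\end{equation}
The constant \(C_0\) depends only on \(M_0\) and \(T\).
\end{proposition}

Inequality \eqref{eq:balls} says that the two open balls of radius \(1/(2v)\)
tangent to \(M_t\) at \(x\) do not meet \(M_t\). Thus \(v\) is large wherever
two sheets are close. On the other hand, when \(n\ge3\), H\"older's inequality
turns \eqref{eq:total} and \eqref{eq:integral} into the scale-invariant bound
\(\int_{M_t\cap B_r}v\dd\mu_t\le Cr^{n-1}\). Sheets therefore cannot merge along
a set of positive area in any blow-up.

We prove \eqref{eq:balls} by the two-point maximum principle of Huisken
\cite{Huisken98} and Andrews \cite{Andrews}; see \cite{Brendle} for a survey.
Applied to tangent balls, that method shows that the reciprocal of the inscribed
radius is a subsolution of \((\partial_t-\Delta)f=|A|^2f\) \cite{ALM}. The
right-hand side is an obstacle here, since \(f\) may be far larger than \(|A|\).
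We remove it by replacing the ball with the ellipsoid
\begin{equation}\label{eq:ellipsoid}
  \bigl\{x+w:\ |w|^2+\langle w,\nu\rangle^2<2r\langle w,\nu\rangle\bigr\},
  \qquad r=1/v(x,t).
\end{equation}
It is tangent to \(M_t\) at \(x\), and at the opposite pole \(x+r\nu\) it
osculates the sphere of radius \(r\) \emph{centered at} \(x\). As a result, the
curvature terms in the two-point calculation vanish when contact occurs at that
pole. At any other contact point they are absorbed by a gradient term, provided
that \(v\ge10|A|\). Every strict supersolution of the ordinary heat equation
which lies above \(10|A|\), and is large enough initially, is then a barrier. We
obtain one by solving a linear equation.

Two further ideas are borrowed. Bamler and Kleiner \cite{BK} showed that the
logarithm of the distance between sheets is a supersolution of the heat
equation, and integrated a modification of it against the backward heat kernel.
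The proof in \cite{HW2} follows their strategy, and estimates the error of the
modification by compactness and covering arguments. The introduction of
\cite{HW2} also outlines a second argument, which is the closest to ours. There
the radii of tangent balls are truncated by a function of \(|A|\), and
\eqref{eq:total} pays for the truncation. What we add is the ellipsoid and the
smooth barrier. With them we need no regularity, classification or uniqueness of
tangent flows, no convergence of curvature, and no weak differential
inequalities. Apart from textbook facts, the proof uses only the monotonicity
formula and Allard's compactness theorem.

\subsection*{Organization of the paper}
Section~\ref{sec:limits} recalls these tools and gives a criterion for a limit
of hypersurfaces to have multiplicity one. Section~\ref{sec:contact} contains
the maximum principle for ellipsoids. Proposition~\ref{prop:estimate} and the
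two theorems are proved in Section~\ref{sec:proof}.

\subsection*{Disclosure of AI use}
The argument and the text were produced by Claude, an AI model developed by
Anthropic.

\section{Tangent balls and limits of hypersurfaces}\label{sec:limits}

\subsection{Notation and conventions}

Balls \(B_r(y)\subset\R^{n+1}\) are open, \(B_r=B_r(0)\), and \(\omega_n\) is
the volume of the unit ball of \(\R^n\). A closed embedded hypersurface is
two-sided, so \(\nu\) can be chosen smoothly on \(M\times[0,T)\). The shape
operator is \(S=d\nu\), and \(|S|=|A|\). We identify functions on \(M_t\) with
functions on \(M\), and put \(\Box=\partial_t-\Delta_{M_t}\). The standard
evolution equations \cite{Huisken84,Ecker} give
\begin{equation}\label{eq:evolution}
  \Box F=0,\qquad \Box\nu=|A|^2\nu,\qquad
  \Box|A|^2=2|A|^4-2|\nabla A|^2 .
\end{equation}

Huisken's monotonicity formula \cite{Huisken90}, in its weighted form
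\cite[Theorem~4.13]{Ecker}, implies that for smooth \(f\ge0\) and \(t<t_0\),
\begin{equation}\label{eq:monotonicity}
  \frac d{dt}\int_{M_t}f\rho_Y\dd\mu_t\le\int_{M_t}(\Box f)\,\rho_Y\dd\mu_t .
\end{equation}
The choice \(f=1\) yields
\begin{equation}\label{eq:entropy}
  \int_{M_t}\rho_Y\dd\mu_t\le
  E:=\sup_{y_0\in\R^{n+1},\ t_0>0}\int_{M_0}\rho_{(y_0,t_0)}\dd\mu_0<\infty .
\end{equation}

Allard's compactness theorem \cite[Theorem~6.4]{Allard} has the following
consequence. Suppose that the area measures of a sequence of closed
hypersurfaces converge weakly to a Radon measure \(\mu\), and that the integrals
of \(|\HH|\) over each fixed ball stay bounded. Then
\begin{equation}\label{eq:integer}
  \mu=\theta\,\Hn\lfloor\Sigma,\qquad
  \theta(y)=\lim_{r\downarrow0}\frac{\mu(B_r(y))}{\omega_nr^n}
  \in\{1,2,\dots\}\quad\text{for \(\mu\)-a.e.\ }y,
\end{equation}
where \(\Sigma\) is countably \(n\)-rectifiable.

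\subsection{A criterion for multiplicity one}

\begin{lemma}\label{lem:density}
Let \(N_j\subset\R^{n+1}\) be smooth closed embedded hypersurfaces with unit
normals \(\nu_j\), whose area measures \(\mu_j\) converge weakly to a Radon
measure \(\mu\). Suppose that continuous functions \(v_j:N_j\to(0,\infty)\)
satisfy
\begin{equation}\label{eq:balls-j}
  |\langle y-x,\nu_j(x)\rangle|\le v_j(x)|y-x|^2\qquad(x,y\in N_j),
\end{equation}
and that \(C_R:=\limsup_j\int_{B_R}v_j\dd\mu_j<\infty\) for every \(R>0\). Then
\(\mu\) has multiplicity one.
\end{lemma}

\begin{proof}
Letting \(y\to x\) in \eqref{eq:balls-j} shows that the principal curvatures of
\(N_j\) satisfy \(|\kappa_i|\le2v_j\). Hence \(|\HH|\le2nv_j\), and
\eqref{eq:integer} holds. We must show that \(\theta=1\) almost everywhere.

Fix \(L>0\) and put \(G_j=\{v_j\le L\}\). For \(x\in G_j\),
\(y\in N_j\setminus\{x\}\) and \(|s|<1/(2L)\), we have
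\[
  |y-x-s\nu_j(x)|^2\ge s^2+(1-2L|s|)|y-x|^2>s^2 .
\]
So \(x\) is the unique point of \(N_j\) nearest to \(\Phi(x,s)=x+s\nu_j(x)\).
Thus \(\Phi\) is injective on \(G_j\times(-a,a)\) whenever \(0<a<1/(2L)\). Its
Jacobian there is \(\prod_i(1+s\kappa_i)\ge(1-2La)^n\).

Let \(B_r(y)\) be any ball that meets \(G_j\). By \eqref{eq:balls-j}, the set
\(G_j\cap B_r(y)\) lies within distance \(4Lr^2\) of the affine tangent plane at
any one of its points. The image of \((G_j\cap B_r(y))\times(-a,a)\) under
\(\Phi\) therefore lies in the intersection of \(B_{r+a}(y)\) with a slab of
width \(2(a+4Lr^2)\). Comparing volumes gives
\[
  2a(1-2La)^n\,\mu_j(G_j\cap B_r(y))\le2(a+4Lr^2)\,\omega_n(r+a)^n .
\]
Taking \(a=r^{3/2}\), we find \(r_L>0\), depending only on \(n\) and \(L\), such
that
\begin{equation}\label{eq:one-sheet}
  \mu_j(G_j\cap B_r(y))\le\tfrac32\omega_nr^n
  \qquad(y\in\R^{n+1},\ 0<r<r_L).
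\end{equation}

Along a subsequence, \(\mu_j\lfloor G_j\) converges weakly to a measure bounded
above by \(\mu\). Write it as \(g\mu\) with \(0\le g\le1\). The mass of an open
set is lower semicontinuous under weak convergence. Hence \eqref{eq:one-sheet}
and the inequality
\(\mu_j(B_R\setminus G_j)\le L^{-1}\int_{B_R}v_j\dd\mu_j\) give
\[
  \int_{B_r(y)}g\dd\mu\le\tfrac32\omega_nr^n\quad(r<r_L),\qquad
  \int_{B_R}(1-g)\dd\mu\le\frac{C_R}{L}.
\]
By the Lebesgue differentiation theorem for \(\mu\), the first bound implies
\(g\theta\le3/2\) almost everywhere. In particular \(1-g\ge1/4\) almost
everywhere on \(\{\theta\ge2\}\). The second bound now yields
\(\mu(B_R\cap\{\theta\ge2\})\le4C_R/L\). Let \(L\to\infty\), and then
\(R\to\infty\).
\end{proof}

\section{The two-point function and touching ellipsoids}\label{sec:contact}

\subsection{Evolution at a contact point}

Let \(v\) be a smooth positive function on \(M\times[0,T)\). On
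\(M\times M\times[0,T)\) define
\begin{gather*}
  w=F(q,t)-F(p,t),\qquad h=\langle w,\nu(p,t)\rangle,\qquad
  \phi=\tfrac12\bigl(|w|^2+h^2\bigr),\\
  Z(p,q,t)=v(p,t)\,\phi-h .
\end{gather*}
Put \(x=F(p,t)\) and \(y=F(q,t)\). Then \(Z\ge0\) means that \(y\) is not in the
open ellipsoid \eqref{eq:ellipsoid}. Below, \(v\), \(\nu\), \(S\) and \(A\) are
always evaluated at \((p,t)\).

Given orthonormal bases \((e_i)\) of \(T_xM_t\) and \((\tilde e_i)\) of
\(T_yM_t\), move \(x\) and \(y\) simultaneously along the geodesics of \(M_t\)
with initial velocities \(e_i\) and \(\tilde e_i\). Let \(D_if\) and \(D_i^2f\)
be the resulting first and second derivatives of a function \(f(p,q,t)\), and
set
\[
  Df=\sum_i(D_if)\,e_i,\qquad \LL f=\partial_tf-\sum_iD_i^2f .
\]
The operator \(\LL\) agrees with \(\Box\) on functions of \((p,t)\) alone and on
functions of \((q,t)\) alone. It obeys the product rule
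\(\LL(fg)=f\LL g+g\LL f-2\langle Df,Dg\rangle\). We have
\(D_iw=\tilde e_i-e_i\), and \(\LL w=0\) by \eqref{eq:evolution}. Using
\eqref{eq:evolution} once more, we obtain
\begin{align}
  D_ih&=\langle\tilde e_i,\nu\rangle+\langle w,Se_i\rangle,\label{eq:Dh}\\
  \LL h&=|A|^2h-2\sum_i\langle\tilde e_i-e_i,Se_i\rangle,\label{eq:Lh}\\
  \LL\phi&=h\,\LL h-|Dh|^2-\sum_i|\tilde e_i-e_i|^2.\label{eq:Lphi}
\end{align}

\begin{lemma}\label{lem:contact}
Suppose that \(Z\) and its first derivatives in \(p\) and \(q\) vanish at a
point \((p,q,t)\) with \(p\ne q\), and that \(v\ge10|A|\) at \((p,t)\). Then the
bases can be chosen so that \(\LL Z\ge\phi\,\Box v\) at this point.
\end{lemma}

\begin{proof}
The statement is invariant under parabolic dilation if \(v\) is scaled like
\(|A|\). We may therefore assume that \(v(p,t)=1\). Put
\[
  \eps=|A|\le\tfrac1{10},\qquad u=1-h,\qquad z=w-h\nu\in T_xM_t .
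\]
The equation \(Z=0\) reads \(h=\phi\), and \(\phi>0\) by embeddedness. Since
\(2\phi=|z|^2+2h^2\), it follows that
\begin{equation}\label{eq:z}
  |z|^2=2hu,\qquad 0\le u<1,\qquad |z|^2\le\min\{\tfrac12,2u\}.
\end{equation}

\smallskip\noindent\emph{First derivatives.}
Under any variation of \(x\) and \(y\) we have
\(0=\dot Z=h\dot v+\langle w,\dot w\rangle-u\dot h\). Moving only \(x\), in a
direction \(e\), gives \(\dot w=-e\) and \(\dot h=\langle Sz,e\rangle\). Hence
\begin{equation}\label{eq:grad}
  h\nabla v=z+uSz .
\end{equation}
Moving only \(y\) shows that the vector
\[
  \xi=w-u\nu=z+(1-2u)\nu
\]
is orthogonal to \(T_yM_t\). Its squared length is
\(2hu+(h-u)^2=1-2hu=1-|z|^2\). By \eqref{eq:z}, the number \(\sigma=1/|\xi|\)
satisfies
\begin{equation}\label{eq:sigma}
  1\le\sigma\le\sqrt2,\qquad \sigma^2-1=\sigma^2|z|^2\le4u .
\end{equation}

\smallskip\noindent\emph{Choice of bases.}
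Take an orthonormal basis \((e_i)\) of \(T_xM_t\) with \(z=|z|e_n\), and put
\[
  \tilde e_i=e_i\quad(i<n),\qquad
  \tilde e_n=\sigma\bigl((1-2u)e_n-|z|\nu\bigr).
\]
These vectors are orthonormal and orthogonal to \(\xi\), so they form a basis of
\(T_yM_t\). From \eqref{eq:Dh} and the definition of \(\tilde e_n\),
\begin{equation}\label{eq:bases}
  Dh=Sz-\sigma z,\qquad
  \sum_i|\tilde e_i-e_i|^2=2-2\sigma+4\sigma u .
\end{equation}

\smallskip\noindent\emph{Second derivatives.}
The product rule gives
\(\LL Z=\phi\,\Box v-2\langle\nabla v,D\phi\rangle+\LL\phi-\LL h\). Since
\(DZ=0\), we have \(D\phi=Dh-h\nabla v\). Inserting \eqref{eq:Lphi} and
\eqref{eq:bases}, we arrive at
\begin{equation}\label{eq:LZ}
  \LL Z-\phi\,\Box v
  =2\langle\nabla v,h\nabla v-Dh\rangle-|Dh|^2-u\,\LL h-(2-2\sigma+4\sigma u).
\end{equation}
For the first term, \eqref{eq:grad}, \eqref{eq:bases} and \eqref{eq:z} give
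\begin{align*}
  2\langle\nabla v,h\nabla v-Dh\rangle
  &=\frac2h\bigl\langle z+uSz,\ (1+\sigma)z-hSz\bigr\rangle\\
  &\ge\frac{2|z|^2}{h}\bigl(1+\sigma-(1+\sigma u)\eps-\eps^2\bigr)
  \ge4u(1+\sigma-3\eps).
\end{align*}
For the second, we use \eqref{eq:sigma} and \(2\sigma+\eps\le3\):
\[
  |Dh|^2\le(\sigma+\eps)^2|z|^2\le\sigma^2|z|^2+3\eps|z|^2
  \le\sigma^2-1+6\eps u .
\]
For the third, only \(i=n\) contributes to the sum in \eqref{eq:Lh}, so
\(\LL h\le\eps^2+4\eps\le5\eps\). Substituting these three bounds in
\eqref{eq:LZ} yields
\[
  \LL Z-\phi\,\Box v\ge(4-23\eps)u-(\sigma-1)^2 .
\]
Finally, \eqref{eq:sigma} implies
\((\sigma-1)^2=\frac{\sigma-1}{\sigma+1}(\sigma^2-1)\le\frac14\cdot4u=u\).
The right-hand side is therefore at least \((3-23\eps)u\ge0\).
\end{proof}

\subsection{The maximum principle}

\begin{lemma}\label{lem:preserved}
Suppose that \(v>0\), \(v\ge10|A|\) and \(\Box v>0\) on \(M\times[0,T)\). If
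\(Z(p,q,0)>0\) for all \(p\ne q\), then \(Z(p,q,t)>0\) for all \(p\ne q\) and
all \(t\in[0,T)\).
\end{lemma}

\begin{proof}
Fix \(t_1<T\). For nearby points \(p,q\) and \(t\le t_1\), let \(d\) be their
intrinsic distance at time \(t\). Taylor expansion along a shortest geodesic
gives
\begin{equation}\label{eq:taylor}
  |h|\le\tfrac12|A|d^2+Cd^3,\qquad |w|^2\ge d^2-Cd^3,
\end{equation}
with \(C\) independent of \(p\), \(q\) and \(t\le t_1\). Hence
\(Z\ge\frac12(v-|A|)d^2-C'd^3\). The function \(v-|A|\) has a positive minimum
on \(M\times[0,t_1]\). So the diagonal of \(M\times M\) has an open neighborhood
\(U\) in which \(Z>0\) whenever \(p\ne q\) and \(t\le t_1\).

Suppose that the conclusion fails somewhere on \([0,t_1]\). As the complement of
\(U\) is compact, there is a first time \(t>0\) at which \(Z(p,q,t)=0\) for some
\(p\ne q\). This pair minimizes \(Z(\cdot,\cdot,t)\), and
\(\partial_tZ(p,q,t)\le0\). Thus \(\LL Z\le0\) there for every choice of bases.
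But Lemma~\ref{lem:contact} provides bases for which
\(\LL Z\ge\phi\,\Box v>0\), a contradiction.
\end{proof}

\section{Proof of multiplicity one}\label{sec:proof}

\subsection{The barrier and its Gaussian integral}

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
The smooth function \(Q=(1+|A|^2)^{1/2}\) satisfies
\(|\nabla Q|\le|\nabla A|\). By \eqref{eq:evolution},
\[
  Q\,\Box Q=|A|^4-|\nabla A|^2+|\nabla Q|^2\le Q^4,
\]
so that \(\Box Q\le Q^3\). At time zero the quotient \(2|h|/|w|^2\) is bounded
on \(\{p\ne q\}\). This follows from \eqref{eq:taylor} near the diagonal, and
from compactness and embeddedness away from it. Choose a constant \(v_0\) larger
than this bound and larger than \(10\max_{M_0}Q\). Let \(v\) solve
\begin{equation}\label{eq:barrier}
  \Box v=10\,Q^3,\qquad v(\cdot,0)=v_0 .
\end{equation}
This is a linear parabolic equation with smooth coefficients on a closed
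manifold, so it has a unique smooth solution on \(M\times[0,T)\).

Since \(\Box(v-10Q)\ge0\), the scalar maximum principle gives
\(v\ge10Q>10|A|\). By the choice of \(v_0\), Lemma~\ref{lem:preserved} applies
with either of the normals \(\pm\nu\). We conclude that
\[
  |h|\le\tfrac12v\bigl(|w|^2+h^2\bigr)\le v|w|^2,
\]
which is \eqref{eq:balls}.

Next, \(\Box v=10Q^3\le20(1+|A|^3)\). Integrate \eqref{eq:monotonicity} with
\(f=v\) from \(0\) to \(t\), and use \eqref{eq:entropy}. This gives
\eqref{eq:integral} with \(C_0=(v_0+20T)E\).
\end{proof}

\subsection{A scale-invariant estimate and the conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:blowups}]
Let \(v\) be given by Proposition~\ref{prop:estimate}. Fix \(t\in[0,T)\),
\(y_0\in\R^{n+1}\) and \(0<r\le1\), and take \(Y=(y_0,t_0)\) with
\(t_0=t+r^2\). Since \(n\ge3\), H\"older's inequality, \eqref{eq:entropy} and
\eqref{eq:total} show that for \(s\le t\),
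\[
  \int_{M_s}|A|^3\rho_Y\dd\mu_s
  \le E^{1-3/n}\Bigl(\int_{M_s}|A|^n\rho_Y\dd\mu_s\Bigr)^{3/n}
  \le\frac{E^{1-3/n}\Lambda^{3/n}}{(4\pi(t_0-s))^{3/2}} .
\]
As \(\int_0^t(t_0-s)^{-3/2}\,ds\le2/r\), the right-hand side of
\eqref{eq:integral} is at most \(C/r\). On \(B_r(y_0)\) we have
\(\rho_Y(\cdot,t)\ge e^{-1/4}(4\pi r^2)^{-n/2}\). Therefore
\begin{equation}\label{eq:morrey}
  \int_{M_t\cap B_r(y_0)}v\dd\mu_t\le Cr^{n-1},
\end{equation}
where \(C\) depends only on \(n\), \(M_0\), \(T\) and \(\Lambda\).

On \(N_j=\lambda_j(M_{t_j}-x_j)\) define
\(v_j(x)=\lambda_j^{-1}v(x_j+\lambda_j^{-1}x,t_j)\). Then \eqref{eq:balls}
becomes \eqref{eq:balls-j}. Once \(\lambda_j\ge R\), estimate \eqref{eq:morrey}
with \(r=R/\lambda_j\) gives
\[
  \int_{N_j\cap B_R}v_j\dd\Hn
  =\lambda_j^{n-1}\int_{M_{t_j}\cap B_{R/\lambda_j}(x_j)}v\dd\mu_{t_j}
  \le CR^{n-1}.
\]
Lemma~\ref{lem:density} now applies to every weakly convergent subsequence.
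\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:rescaling}, the slice at time \(\tau<0\) of a tangent flow at
\((x_0,T)\) is a limit as in Theorem~\ref{thm:blowups}, with \(x_j=x_0\) and
\(t_j=T+\lambda_j^{-2}\tau\). Hence it has multiplicity one.
\end{proof}

\begin{remark}
For the tangent flows at a single point \(Y=(x_0,T)\), in any dimension, one may
replace \eqref{eq:total} by
\[
  \sup_{t<T}\ \sqrt{T-t}\int_0^t\!\int_{M_s}|A|^3\rho_Y\dd\mu_s\,ds<\infty .
\]
Indeed, \eqref{eq:integral} then gives
\(\int v_j\,\rho_{(0,0)}(\cdot,\tau)\dd\Hn\le C/\sqrt{-\tau}\) on the slices of
\eqref{eq:rescaling}, and Lemma~\ref{lem:density} applies. By
\eqref{eq:entropy}, this condition holds under the type-I bound
\(|A|^2\le C/(T-t)\). For \(n=2\), H\"older's inequality does not yield it from
\eqref{eq:total}, and we do not recover the theorem of Bamler and Kleiner.
\end{remark}

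\end{document}
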